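# The nucleolus of a convex game by sliding edges in a forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maggiorano, Sosso and Stauffer proved that the nucleolus of an $n$-player convex game can be computed combinatorially with $O(n^3p_n^3)$ value queries, where $p_n$ is the query cost of submodular function minimization. We give a short elementary proof of the stronger bound $O(n^4p_n)$. The algorithm keeps an allocation, a number and a forest on the players. It stops after at most $(n-1)^2$ iterations, because each iteration deletes an edge or makes the forest longer. The only black box is submodular function minimization.

## 1. Introduction

Write $[i]=\{1,\dots,i\}$ and $N=[n]$, with $n\ge2$. A *convex game* is a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$ and
$$v(S)+v(T)\le v(S\cap T)+v(S\cup T)\qquad(S,T\subseteq N).$$
An *allocation* is a vector $x\in\mathbb R^N$ with $x(N)=v(N)$, where $x(S)=\sum_{i\in S}x_i$. The *slack* of a set $S$ is
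$$f_x(S)=x(S)-v(S),$$
which is a submodular function of $S$.

Let $\theta(x)$ list the slacks of all nonempty proper subsets of $N$ in nondecreasing order. The *nucleolus* $\eta$ is the allocation that maximizes $\theta$ lexicographically [16]. The usual extra requirement $\eta_i\ge v(\{i\})$ is automatic here. Indeed, the starting allocation below has nonnegative slacks, and hence so does $\eta$.

The game is given by a value oracle that takes time $\mathrm{EO}$. Let $p_n$ bound the number of queries made by an algorithm for submodular function minimization (SFM) on at most $n$ elements. Orlin's combinatorial, strongly polynomial algorithm [14] finds a minimizer with $O(n^5)$ queries and $O(n^6)$ other operations.

### Previous results

Faigle, Kern and Kuipers [5] computed $\eta$ in polynomial time. They used the ellipsoid method, Maschler's transfer scheme, and the theorem that the kernel of a convex game is its nucleolus [11].

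Kuipers [9] proposed a combinatorial algorithm based on reduced games. Maggiorano, Sosso and Stauffer [10] found and repaired an error in it. Their main theorem gives a combinatorial, strongly polynomial algorithm with oracle time $O(n^3p_n^3\,\mathrm{EO})$. To my knowledge this is the best previous bound for a combinatorial algorithm, and no simpler proof has appeared. Their proof combines:

- the consistency of the nucleolus under reduced games, the convexity of these games, and a formula for them;
- linear programming duality;
- the supermodularity and the computation of superadditive covers;
- Frank's discrete sandwich theorem;
- a discrete Newton iteration.

The SFM calls in their algorithm are nested three deep.

Meinhardt [13] disputes this use of reduced games and advocates an iterative prekernel method, for which he claims polynomial running time. Nothing below depends on that discussion.

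### What is new

**Theorem.** *The nucleolus of a convex game can be computed by a combinatorial, strongly polynomial algorithm that performs fewer than $4n^4$ submodular function minimizations. Each has at most $n$ elements, and each evaluation of the function being minimized takes one query to $v$ and $O(n)$ arithmetic operations. The oracle time is $O(n^4p_n\,\mathrm{EO})$.*

This implies the main theorem of [10], since $p_n\ge n$. (If fewer than $n$ queries are all answered by $0$, then some nonzero modular function and its negative both fit the answers, and they have no common minimizer.)

With Orlin's algorithm, the number of queries falls from $O(n^{18})$ to $O(n^9)$. If the subroutine need not be combinatorial, the recent bound $p_n=\widetilde O(n^2)$ of Ene and Nguyen [4] gives $\widetilde O(n^6)$ in place of $\widetilde O(n^9)$. The same run also solves the least-core problem (Section 5).

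Of the ingredients listed above we keep only the Newton iteration. Correctness is proved directly from the definition of $\eta$.

Several of the underlying ideas are classical.

- Raising the smallest unfixed slack is the scheme of Maschler, Peleg and Shapley [12]. Versions with improving directions or pivots appear in [18, 15].
- Balanced families as certificates for the nucleolus go back to Kohlberg [8].
- Uncrossing sets and recording them in a tree follows Gomory and Hu [7] and Edmonds and Giles [3].
- The starting point is Shapley's marginal vector [17], and the line search is Dinkelbach's [2].

The new ingredients are the rule for updating the forest and the length potential that bounds the number of updates.

## 2. The algorithm

Let $F$ be the edge set of a forest on $N$. The vertex sets of its components are called *blocks*.

A set $S\subseteq N$ *cuts* an edge if it contains exactly one of its ends. It cuts the edge *positively* if it contains the smaller end, and *negatively* if it contains the larger end.

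A set is *free* if it cuts some edge of $F$, that is, if it is not a union of blocks. A free set is a *star set* with *centre* $u$ if every edge of $F$ that it cuts is incident with $u$.

Let $\mathbf 1_i$ be the $i$-th unit vector. The forest defines the direction
$$d=\sum_{ij\in F,\ i<j}(\mathbf 1_i-\mathbf 1_j).$$
Thus $d(S)$ is the number of edges that $S$ cuts positively minus the number that it cuts negatively.

The algorithm moves $x$ along $d$ while raising a lower bound $t$ on the slacks of free sets. When a set obstructs the motion, it changes the forest.

> **Start.** Put $x_i=v([i])-v([i-1])$ for all $i$, put $t=0$, and let $F$ be the path $1,2,\dots,n$.
>
> **While $F\ne\emptyset$,** perform Move and then either Delete or Slide.
>
> - **Move.** Among the star sets with $d(S)\le0$, find a set $S$ minimizing
> $$\rho(S)=\frac{f_x(S)-t}{1-d(S)}.$$
> With $\lambda=\rho(S)$, replace $x$ by $x+\lambda d$ and $t$ by $t+\lambda$.
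> - **Delete.** If $S$ cuts no edge positively, delete from $F$ one edge cut by $S$.
> - **Slide.** Otherwise let $u$ be the centre of $S$, and let $uw$ be the positively cut edge with $|u-w|$ smallest. Replace every other edge $uk$ cut by $S$ by the edge $wk$.
>
> **Return** $x$.

Move always has a candidate. For any $e\in F$, the component of $F-e$ containing the larger end of $e$ is a star set on which $d$ equals $-1$.

Slide keeps the edge $uw$, so it produces a forest with the same blocks. We will use the following observation about Slide twice. The sign with which $S$ cuts $uk$ is determined by whether $k<u$ or $k>u$. Hence, by the choice of $w$:

$(\ast)$ *Let $uk\neq uw$ be cut by $S$. If it is cut positively, then $w$ lies between $u$ and $k$ on the number line. If it is cut negatively, then $u$ lies between $w$ and $k$.*

## 3. Correctness

We show that every step preserves four properties.

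- **(A)** Every $e\in F$ has a *witness*: a set $W_e$ with $f_x(W_e)=t$ that cuts $e$ positively and cuts no other edge of $F$.
- **(B)** For any two distinct blocks, some union of blocks $W$ with $f_x(W)\le t$ contains exactly one of them.
- **(C)** Every free set has slack at least $t$.
- **(D)** $x(B)=\eta(B)$ for every block $B$.

When $F=\emptyset$ the blocks are singletons, and (D) says that $x=\eta$. The sets in (A) and (B) are used only in the proof.

The first lemma explains why Move needs to examine only star sets.

**Lemma 1.** *If (A) and (B) hold and every star set has slack at least $t$, then (C) holds.*

*Proof.* For a set $S$, take in each tree of $F$ the smallest subtree, possibly empty, containing all edges of that tree cut by $S$. Let $H(S)$ be the set of edges of these subtrees.

Suppose (C) fails. Choose a free set $S$ with $f_x(S)<t$ and with $|H(S)|$ minimum. It is not a star set. In a forest, edges that meet pairwise have a common vertex, so $S$ cuts two vertex-disjoint edges $a$ and $b$.

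If $a$ and $b$ lie in the same tree, let $W$ be the witness of an edge on the path between them. That edge belongs to $H(S)$. If they lie in different trees, let $W$ be the set given by (B) for their blocks. In both cases:

- $f_x(W)\le t$;
- $W$ cuts at most one edge, and none outside $H(S)$;
- after possibly exchanging $a$ and $b$, the set $W$ contains both ends of $a$ and neither end of $b$.

So $S\cap W$ cuts $a$ and $S\cup W$ cuts $b$, and both sets are free. Any edge cut by either of them is cut by $S$ or by $W$. Hence $H(S\cap W)$ and $H(S\cup W)$ are contained in $H(S)$.

Both inclusions are strict. Since $W$ cuts at most one edge, the edges with an end in $W$ form a subtree, possibly empty, in each tree. They include every edge cut by $S\cap W$, but they do not include $b$. Thus $b\notin H(S\cap W)$. The same argument with $N\setminus W$ gives $a\notin H(S\cup W)$.

By the choice of $S$ and submodularity,
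$$2t\le f_x(S\cap W)+f_x(S\cup W)\le f_x(S)+f_x(W)<2t,$$
a contradiction. ∎

**Lemma 2.** *Properties (A)–(D) hold after every step.*

*Proof.* **Start.** The set $[i]$ is a witness for the edge $\{i,i+1\}$. The only block is $N$, so (B) and (D) hold. For $i\in T\subseteq N$, convexity applied to $T\cap[i]$ and $[i-1]$ gives
$$x_i\ge v(T\cap[i])-v(T\cap[i-1]).$$
Summing over $i\in T$ gives $x(T)\ge v(T)$, which proves (C).

**Move.** By (C), $\lambda\ge0$. Since $d$ sums to zero on each block, (B) and (D) persist. For any set $T$, the move changes $f_x(T)-t$ by $\lambda(d(T)-1)$. Since $d(W_e)=1$, property (A) persists.

Every star set $T$ still has slack at least $t$. This is clear if $d(T)\ge1$, and it follows from the choice of $\lambda$ if $d(T)\le0$. Lemma 1 now gives (C). Note also that after the move,
$$f_x(S)=t.$$

**Slide.** The blocks do not change, so only (A) needs checking. Let $uk$ be an edge that is replaced by $wk$. By $(\ast)$, we have $k<u$ if and only if $k<w$.

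A witness $W_e$ with $e\ne uw$ contains both or neither of $u$ and $w$. It therefore cuts $wk$ exactly when it cuts $uk$, and with the same sign. So it remains a witness for $e$, or for the edge that replaces $e$.

The set $S$ cuts both $uw$ and $uk$, so it does not cut $wk$. In the new forest it cuts only $uw$, and does so positively. It becomes the witness of $uw$.

**Delete.** Let $e$ be the deleted edge. Properties (A) and (C) persist because $F$ shrinks. The set $W_e$ becomes a union of blocks, has slack $t$, and contains exactly one of the two new blocks. Every other pair of blocks is served by the same set as before. This proves (B).

For (D), consider the forest just before the deletion and put $y=\eta-x$. By (D), $y$ sums to zero on each block. So $\eta$ and $x$ give the same slack to every set that is not free.

Suppose some free set $T$ had $f_\eta(T)<t$. By (C), the entries of $\theta(\eta)$ below $t$ would then consist of all those of $\theta(x)$, with multiplicity, and at least one more. This would make $\theta(\eta)$ lexicographically smaller than $\theta(x)$, contrary to the definition of $\eta$. Since $y(T)=f_\eta(T)-f_x(T)$, we conclude that
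$$y(T)\ge0\quad\text{for every free set }T\text{ with }f_x(T)=t.\tag{1}$$

Let $\mathcal B$ consist of $S$ and the witnesses $W_a$ of all edges $a$ cut by $S$. Each such edge $a$ is cut negatively by $S$, positively by $W_a$, and by no other member of $\mathcal B$. The remaining edges are cut by no member. So the two ends of any edge lie in equally many members of $\mathcal B$. Hence $\mathcal B$ covers all players of a block equally often, and
$$\sum_{T\in\mathcal B}y(T)=0.$$
By (1) every term is nonnegative, so $y(W_e)=0$.

Now $W_e$ is the disjoint union of one of the two new blocks and some old blocks. Thus $y$ sums to zero on that new block, and therefore also on the other. This proves (D). ∎

## 4. Running time

**Lemma 3.** *The algorithm stops after at most $(n-1)^2$ iterations.*

*Proof.* Call $|i-j|$ the *length* of the edge $ij$, and put
$$\Phi=\sum_{ij\in F}\bigl(n-|i-j|\bigr).$$
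Every term is a positive integer, and initially $\Phi=(n-1)^2$. Delete decreases $\Phi$.

In Slide, suppose $S$ cuts $r$ edges positively and $s$ edges negatively. Then $r-s=d(S)\le0$. By $(\ast)$, exactly $r-1$ edges get shorter by $|u-w|$, and $s$ edges get longer by $|u-w|$. So $\Phi$ decreases by $(s-r+1)\,|u-w|\ge1$. ∎

**Lemma 4.** *Move can be carried out with at most $4(n-1)(n+1)$ submodular function minimizations.*

*Proof.* For $\mu\in\mathbb R$, the function
$$g_\mu(T)=f_x(T)-t-\mu\,(1-d(T))$$
is submodular. We first show that it can be minimized over all star sets with at most $4(n-1)$ SFM calls.

Choose an edge of $F$, choose one end $u$ as the centre, and call the other end $k$. Then choose which of $u$ and $k$ belongs to $T$. Accordingly, let $K$ be either $\{u\}$ or the component of $F-u$ containing $k$. The star sets consistent with these choices are exactly the unions of $K$ with any collection of components of $F-u$ not containing $k$. Minimizing $g_\mu$ over them is one SFM whose elements are these components. There are at most $4(n-1)$ choices.

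Now apply Newton's method. Let $S_0$ be any star set with $d(S_0)\le0$, such as the one given in Section 2. Given $S_j$, put $\lambda_j=\rho(S_j)$, which is nonnegative by (C). Let $S_{j+1}$ minimize $g_{\lambda_j}$ over all star sets.

- If $g_{\lambda_j}(S_{j+1})\ge0$, then $\rho(T)\ge\lambda_j$ for every star set $T$ with $d(T)\le0$. Stop and take $S=S_j$.
- Otherwise (C) and $\lambda_j\ge0$ force $d(S_{j+1})\le0$, and then $\lambda_{j+1}<\lambda_j$. Continue.

Suppose the second case occurs with $j\ge1$. The affine function $\mu\mapsto g_\mu(S_{j+1})-g_\mu(S_j)$ is negative at $\lambda_j$, because $g_{\lambda_j}(S_j)=0$. It is nonnegative at $\lambda_{j-1}>\lambda_j$, by the choice of $S_j$. So its slope $d(S_{j+1})-d(S_j)$ is positive.

Thus, while the method continues, $d(S_1),d(S_2),\dots$ are strictly increasing integers in $[-(n-1),0]$. It therefore stops within $n+1$ rounds. ∎

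**Proof of the Theorem.** By Lemmas 2 and 3 the algorithm stops and returns $\eta$. By Lemmas 3 and 4 it makes at most $4(n-1)^3(n+1)<4n^4$ SFM calls. Each evaluation of $g_\mu$ takes one query and $O(n)$ arithmetic operations. The remaining work takes $O(n^4)$ queries and $O(n^5)$ operations. With Orlin's subroutine, the algorithm is combinatorial and its number of operations is polynomial in $n$.

It remains to check that the numbers have polynomial size when $v$ is rational. Free sets have slack at least $t\ge0$, and a set that stops being free keeps its slack. So all slacks stay nonnegative, which gives
$$v(\{i\})\le x_i\le v(N)-v(N\setminus\{i\}).$$
This also bounds $t$, which is the slack of a set. After a Move, a common denominator of $x$ and $t$ is obtained by multiplying the previous one by the denominator of $v(S)$ and by the integer $1-d(S)\le n$. There are at most $(n-1)^2$ moves. Hence $x$, $t$ and all trial values $\rho(S_j)$ have polynomial encoding length. ∎

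## 5. The least core, and an example

The *least-core value* is $\varepsilon^*=\max_z\min_{\emptyset\ne T\subsetneq N}f_z(T)$, where $z$ ranges over allocations. The *least core* is the set of allocations attaining this maximum.

**Corollary.** *At the first Delete, $t=\varepsilon^*$ and $x$ lies in the least core. Every member of the family $\mathcal B$ from the proof of Lemma 2 has slack $\varepsilon^*$ at every point of the least core.*

*Proof.* Before this deletion $F$ is a spanning tree, so every nonempty proper subset is free. By (C), $\varepsilon^*\ge t$. The family $\mathcal B$ covers all players equally often. Hence every allocation $z$ satisfies
$$\sum_{T\in\mathcal B}f_z(T)=\sum_{T\in\mathcal B}f_x(T)=|\mathcal B|\,t.$$
This gives $\varepsilon^*\le t$. If $z$ is in the least core, every term on the left is at least $t$, and so equals $t$. ∎

The family $\mathcal B$ here is a partition of $N$ or consists of the complements of the parts of one. These are the certificates known from Fujishige [6] and Arin and Iñarra [1].

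The corollary costs $O(n^4p_n)$ queries, against $O(n^2p_n^2)$ for the least-core value in [10]. Our bound is no worse whenever $p_n=\Omega(n^2)$, which is the case for every SFM bound I know. With Orlin's algorithm it is $O(n^9)$ in place of $O(n^{12})$.

**Example.** Take the four-player game from the appendix of [10]:
$$v(12)=v(23)=v(234)=3,\qquad v(123)=v(124)=6,\qquad v(N)=10,$$
with $v=0$ on all other sets. The algorithm starts at $x=(0,3,3,4)$ and runs as follows.

| $F$ | $d$ | $S$ | new $x$ | new $t$ | update |
|---|---|---|---|---|---|
| $12,23,34$ | $(1,0,0,-1)$ | $\{1,2,4\}$ | $(1,3,3,3)$ | $1$ | slide $34$ to $24$ |
| $12,23,24$ | $(1,1,-1,-1)$ | $\{3\}$ | $(2,4,2,2)$ | $2$ | delete $23$ |
| $12,24$ | $(1,0,0,-1)$ | $\{4\}$ | $(2,4,2,2)$ | $2$ | delete $24$ |
| $12$ | $(1,-1,0,0)$ | $\{2,3\}$ | $(\tfrac52,\tfrac72,2,2)$ | $\tfrac52$ | delete $12$ |

So $\varepsilon^*=2$ and $\eta=(\tfrac52,\tfrac72,2,2)$, in agreement with [10].
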